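\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\whp}{\textbf{whp}}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hgt}{ht}

\title{Independent Spanning Trees of Optimal Height in Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Zehavi--Itai conjecture asks for $k$ independent spanning trees, with any prescribed root, in every $k$-connected graph. Dragani\'c, Frankston, Krivelevich, Pokrovskiy and Yepremyan proved it for $G(n,p)$ with $C\log n/n\le p\le 0.99$, using trees whose height can be of order $n/\log n$.

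We show that for every $p=p(n)$, with high probability, either $G\sim G(n,p)$ is disconnected or each vertex is the root of $\delta(G)$ independent spanning trees of height at most $\diam(G)+1$. The number of trees and the additive constant are both best possible. For $np\ge(1+\eps)\log n$ we also find the sharp threshold for the existence of such trees of any given height $h\ge3$.
\end{abstract}

\section{Introduction}

A collection of spanning trees of a graph $G$ with a common root $r$ is \emph{independent} if for each vertex $v$ the $r$--$v$ paths in different trees have no common vertex besides $r$ and $v$. We call such trees \emph{ISTs}. They allow $r$ to broadcast in a network with faulty vertices; see the survey~\cite{CWF}. Much of the work on them is guided by the following conjecture from~\cite{ZI}, where $\kappa(G)$ denotes the vertex-connectivity.

\begin{conj}[Zehavi--Itai]\label{conj}
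Each vertex of a graph $G$ is the root of $\kappa(G)$ ISTs.
\end{conj}

The conjecture has been verified for $\kappa(G)\le4$~\cite{IR,CM,ZI,CLY}. Dragani\'c and Krivelevich~\cite{DK} raised the problem of proving it for random graphs. Hollom, Lichev, Mond, Portier and Wang~\cite{HLMPW} found $(1-o(1))np$ ISTs in $G(n,p)$ when $np\gg\log n$. Independently, Dragani\'c, Frankston, Krivelevich, Pokrovskiy and Yepremyan~\cite{DFKPY} obtained the exact result: if $C$ is a large constant and $C\log n/n\le p\le0.99$, then with high probability (\whp{}) every vertex of $G\sim G(n,p)$ is the root of $\delta(G)$ ISTs.

The number of trees measures how many faults a broadcast survives. Its duration is measured by their \emph{height}, the largest length of a tree path starting at the root. ISTs with short paths have been studied in $2$-connected graphs~\cite{ABS} and in structured networks such as iterated line digraphs~\cite{HN} and hypercubes~\cite{YTCW}. The two theorems above make no assertion about height, and for small $p$ the trees of~\cite{DFKPY} are built around paths of length of order $\log n/(np^2)$, which is as large as $n/\log n$.

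For a connected graph $G$, let $\hgt(G)$ be the least $h$ such that every vertex is the root of $\delta(G)$ ISTs of height at most $h$, with $\hgt(G)=\infty$ if there is no such $h$. Even a single tree forces $\hgt(G)\ge\diam(G)$. Our first main result says that in a random graph the other $\delta(G)-1$ trees cost at most one more step.

\begin{thm}\label{thm:main}
Let $p=p(n)\in[0,1]$ be arbitrary and let $G\sim G(n,p)$. Then \whp{} either $G$ is disconnected, or every vertex is the root of $\delta(G)$ ISTs of height at most $\diam(G)+1$.
\end{thm}

Since $\kappa(G)\le\delta(G)$, this is a strong form of Conjecture~\ref{conj} for random graphs. It contains the theorem of~\cite{DFKPY}, and it covers the range $p=O(\log n/n)$ asked about there. Our second main result locates the optimal height itself.

\begin{thm}\label{thm:threshold}
Fix $\eps\in(0,1)$. Let $d=np\ge(1+\eps)\log n$, let $G\sim G(n,p)$, let $h=h(n)\ge3$ be an integer, and put $\Phi=d\bigl(1-e^{-d^{h-2}/n}\bigr)$.
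\begin{enumerate}[label=(\alph*)]
\item If $\Phi\ge(1+\eps)\log(nd)$, then \whp{} $\hgt(G)\le h$.
\item If $\Phi\le(1-\eps)\log(nd)$, then \whp{} some two non-adjacent vertices are not joined by $\delta(G)$ internally disjoint paths of length at most $h$. In particular $\hgt(G)>h$.
\end{enumerate}
\end{thm}

Thus short disjoint paths can be organized into trees at the same threshold at which they exist for each pair separately. For comparison, He and Liang~\cite{HL} found order $\log n$ disjoint paths of a fixed length between all pairs of vertices.

For $d\gg\log n$ the threshold is at $d^{h-1}=n\log(nd)$, while for fixed $D\ge 2$ the threshold for diameter at most $D$ is at $d^D=2n\log n$~\cite[Chapter 10]{Bol}. Hence \whp{} $\hgt(G)=\diam(G)+1$ when $d=n^a$ with fixed $0<a\le1/2$, so Theorem~\ref{thm:main} is best possible. On the other hand, \whp{} $\hgt(G)=\diam(G)$ when $d^D=1.75\,n\log n$.

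As in~\cite{DFKPY,HLMPW}, our last step attaches each vertex to the trees it is missing by means of a matching. Those proofs first grow disjoint subtrees in a small random portion of the edges. Optimal height leaves no room for this, and our partial trees overlap. We choose them greedily and control their collisions by counting ears. When $d=O(\log n)$, a positive proportion of the paths collide in their last level, and we choose that level with the Lov\'asz Local Lemma.

\section{Preliminaries}

\subsection{Notation}

Throughout, $G\sim G(n,p)$ and $d=np$. The symbols $N(v)$, $N[v]=N(v)\cup\{v\}$, $\deg v$ and $\delta$ always refer to $G$. The length of a path is its number of edges. Paths are \emph{internally disjoint} if no interior vertex of one lies on another. An event is \emph{likely} if it fails with probability $n^{-\Omega(1)}$, and \emph{very likely} if it fails with probability $n^{-\omega(1)}$. Logarithms are natural, and we omit immaterial roundings.

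By passing to subsequences, we assume that $p$ converges and that $d/\log n\to c\in[0,\infty]$. If $c<1$ then $G$ is disconnected \whp{}, so we assume $c\ge1$. Define $\beta\in[0,1]$ by $1-\beta+\beta\log\beta=1/c$. Then $\beta=0$ only for $c=1$, and $\beta=1$ only for $c=\infty$.

\subsection{Standard tools}

We use Chernoff bounds for binomial and hypergeometric variables~\cite[Chapter 2]{JLR}. We also use the Local Lemma~\cite[Chapter 5]{AS}: if each of finitely many events has probability at most $\pi$ and is mutually independent of all but $D$ others, where $e\pi(D+1)\le1$, then with positive probability none occurs.

Suppose that the expected number of paths of a given family that appear in a random graph is at most $\mu$. Then the expected number of $s$-sets of edge-disjoint such paths is at most $\mu^s/s!$, and
\begin{equation}\label{eq:count}
\sum_{s\le t}\mu^s/s!\le(e\mu/t)^t\qquad(0<t\le\mu).
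\end{equation}
To find many disjoint paths we will take a union bound over small maximal families, as in~\cite[Chapter 8]{AS}.

By Hall's theorem, if a bipartite graph with parts $I,U$ has no matching covering the smaller part, then it has an \emph{obstruction}: nonempty sets $X\subseteq I$ and $Y\subseteq U$ with no edge between them and $|X|+|Y|>\max\{|I|,|U|\}$. In an obstruction, $X$ has fewer than $|X|$ neighbours, $Y$ has fewer than $|Y|$ neighbours, and $|Y|>|U|-|I|$.

\subsection{Properties of random graphs}

\begin{lem}\label{lem:deg}
Suppose that $p=o(1)$.
\begin{enumerate}[label=(\alph*)]
\item We have $\delta=(\beta+o(1))d$ \whp{}, and $\Delta(G)\le3d$ is likely. If $c=\infty$, then very likely all degrees are $(1+o(1))d$ and every two vertices have $o(d)$ common neighbours.
\item There is $k_1=(\beta+o(1))d$ such that \whp{} $\delta\le k_1-\sqrt{\log n}$, while the expected number of vertices of degree at most $k_1$ is at most $n^{o(1)}$. We call these vertices \emph{low}.
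\item If $c<\infty$, then for each $\eta>0$ there is $\zeta>0$ such that \whp{} at most $n^\eta$ vertices have degree at most $\delta+\zeta d$.
\item If $c<\infty$, it is likely that the cycles of length at most $4$ are vertex-disjoint and contain no low vertex.
\end{enumerate}
\end{lem}

\begin{proof}
The asymptotics of $\delta$ are classical, as is the refinement $\delta=d-(1+o(1))\sqrt{2d\log n}$ for $c=\infty$; see~\cite[Chapter 3]{Bol}. The rest of (a) follows from Chernoff bounds. Let $k_1$ be $\sqrt{\log n}$ plus a deterministic \whp{} upper bound for $\delta$ of the stated form. Chernoff bounds give $\Pr(\deg v\le xd)\le e^{-(1-x+x\log x)d+O(1)}$ for $x\le1$, which yields (b) and (c). For (d), the expected number of either kind of forbidden configuration is at most $n^{-1+o(1)}$.
\end{proof}

By (b), if a property of a vertex $z$ is likely conditionally on $N(z)$, then it is likely that all low vertices have it.

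\begin{lem}\label{lem:growth}
Fix $\xi\in(0,1)$, and suppose that $p=o(1)$ and $d\ge\frac12\log n$. Let $S\neq\emptyset$ and $R$ be fixed disjoint vertex sets, and let $i\ge1$ satisfy $i|R|=o(n)$ and $\sigma:=|S|d^i/n=O(1)$. Let $L_j$ be the set of vertices at distance $j$ from $S$ in $G-R$. With probability $1-e^{-\Omega(|S|d)}$,
\[
|L_0|+\dots+|L_{i-1}|\le2|S|d^{i-1}\qquad\text{and}\qquad|L_i|=(1\pm\xi)\,n(1-e^{-\sigma}).
\]
\end{lem}

\begin{proof}
Given the earlier layers, $|L_j|$ is binomial with $n-|R|-\sum_{a<j}|L_a|$ trials and success probability $1-(1-p)^{|L_{j-1}|}$. Require it to be within a factor $1\pm\xi2^{-j-2}$ of its mean. If this holds for the earlier layers, then by induction the mean is $\Theta(|S|d^j)$, and for $j<i$ it equals $d|L_{j-1}|(1-O(|R|/n+d^{j-i}))$. These error terms sum to $o(1)$. Hence $|L_{i-1}|=(1\pm\xi/2)|S|d^{i-1}$, and both conclusions follow. The requirement fails at step $j$ with probability $\exp(-\Omega(4^{-j}|S|d^j))$, and we sum over $j$.
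\end{proof}

The next lemma is our tool for controlling collisions between paths.

\begin{lem}\label{lem:ear}
Let $d=np\ge\frac12\log n$ and let $H_0$ be a graph on at most $\log^3n$ vertices of $[n]$. Let $\Gamma\supseteq H_0$ be a random graph on $[n]$ whose other edges appear independently, each with probability at most $p$. Fix $A\subseteq[n]$, $W\subseteq V(H_0)$ and integers $0\le i(y)\le\log n$ for $y\in W$. An \emph{entrance} at $y\in W$ is a pair $(y,f)$, where $f\notin E(H_0)$ is the last edge of a path in $\Gamma$ from $A$ to $y$ of length at most $i(y)$. Put $\nu=\frac{|A|}n\sum_{y\in W}d^{i(y)}$. Then, for an absolute constant $C$ and all $1\le s\le\log^2n$,
\[
\Pr\bigl(\Delta(\Gamma)\le4d\text{ and there are at least $s$ entrances}\bigr)\le\bigl(C\nu/s+Cn^{-1/2}\bigr)^{s/4}.
\]
\end{lem}

\begin{proof}
We may assume $A\ne\emptyset$. Let $H\supseteq H_0$ have at most $\log^4n$ vertices and maximum degree at most $4d$. Consider a path in $K_n$ from $A$ to some $y\in W$, of length at most $i(y)$, whose last edge is not in $H$. Cut it at the vertices of $H$, and call the pieces that are not edges of $H$ its \emph{ears}. Its \emph{record} is the ordered list of its oriented ears. A record with $j$ edges has weight $p^j$. Ears of length $j$ with given ends have total weight at most $d^j/n$.

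If there is only one ear and it starts at distance $a$ from $A$ in $H$, then its length is at most $i(y)-a$. There are at most $|A|(4d)^a$ such starting points, and at most $\log^4n$ if $a\ge1$. So these records have total weight at most
\[
\sum_{y\in W}\frac{2d^{i(y)}}n\Bigl(|A|\sum_{a=0}^44^a+\log^4n\sum_{a\ge5}d^{-a}\Bigr)\le C_1\nu
\]
for a constant $C_1\ge1$. If there are $b\ge2$ ears, the first starts in $A\cup V(H)$ and all other ends lie in $V(H)$. Choosing the ends and the lengths gives total weight at most $\nu(\log n)^{9b}n^{1-b}\le\nu n^{-(b-1)/2}$.

Suppose now that the event in the lemma holds. Fix $s$ entrances and a path for each. Starting with $H=H_0$, repeatedly choose uniformly one of these entrances whose edge is not in $H$, and add its path to $H$. Stop once at least $s/4$ ears have been added. The graph $H$ always satisfies the assumptions above. An ear accounts for at most two entrances, so each step has at least $s/2$ choices. A record determines the entrance chosen, so any given sequence of $j$ records is produced with probability at most $(2/s)^j$. Therefore the sum of $(2/s)^j$, over all possible sequences whose edges lie in $\Gamma$, is at least $1$.

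Let $\theta=\max\{2C_1\nu/s,n^{-1/2}\}$. We may assume $\theta\le1/4$. In the expectation of the last sum, a step with $b$ ears contributes a factor of at most $\theta^b$. An integer $B$ has $2^{B-1}$ compositions, so the expectation is at most $\sum_{B\ge s/4}2^{B-1}\theta^B\le(2\theta)^{s/4}$.
\end{proof}

We use two consequences, both valid unless $\Delta(\Gamma)>4d$. If $\nu=o(\log n)$, then very likely there are $o(\log n)$ entrances. If $\nu=O(\log n)$, then for any fixed $K$ there are $O(\log n)$ entrances with probability at least $1-n^{-K}$.

\section{Constructing the trees}

We describe partial trees through their paths. Fix a root $r$ and a set $Q\subseteq N(r)$. A \emph{$Q$-path} is a path that starts in $Q$ and has no further vertex in $N[r]$. Its first vertex is its \emph{colour}. For $v\notin N[r]$ put $J_v=(N(v)\cap N(r))\setminus Q$.

\begin{defn}
A family $\F$ of $Q$-paths is \emph{coherent} if its members are induced paths of $G$, it contains all one-vertex $Q$-paths, it is closed under taking initial segments, and any two members with the same last vertex have no other common vertex. A vertex $v$ \emph{has} colour $x$ if some member goes from $x$ to $v$.

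A vertex $v\notin N[r]$ is \emph{completable} if there is a collection of at least $|Q|-|J_v|$ paths, each consisting of a member of $\F$ followed by $v$, which pairwise meet only in $v$ and include all members of $\F$ ending at $v$.
\end{defn}

The following lemma plays the role of the lemma on nice collections in~\cite{DFKPY}.

\begin{lem}\label{lem:complete}
Let $\F$ be coherent, with all members of length at most $\ell$. If every $v\notin N[r]$ is completable, then $r$ is the root of $|Q|$ ISTs of height at most $\ell+2$.
\end{lem}

\begin{proof}
The members of colour $x$ form a tree, since at most one of them ends at any vertex. Add $r$ and all edges at $r$. Attach each remaining vertex $v$ as a leaf, using the path of colour $x$ in its collection if there is one, and a vertex of $J_v$ otherwise. At most $|J_v|$ colours need the second option, so they can use distinct vertices of $J_v$. These vertices lie on no $Q$-path. The resulting spanning trees are thus independent, and have height at most $\ell+2$.
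\end{proof}

Given a coherent $\F$ and $v\notin N[r]$, let $I_v$ be the set of colours in $Q\setminus N(v)$ that $v$ does not have. Call a neighbour of $v$ \emph{free} if it is outside $N(r)$ and lies on no member ending at $v$. Each such member is induced, and so contains exactly one neighbour of $v$. Hence
\begin{equation}\label{eq:free}
\text{$v$ has exactly }\ |I_v|-|J_v|+\deg v-|Q|\ \text{ free neighbours.}
\end{equation}
The collection for $v$ will always consist of the members ending at $v$, the edges $xv$ with $x\in Q\cap N(v)$, and at least $|I_v|-|J_v|$ further paths obtained by matching colours in $I_v$ to free neighbours. Note that a member with colour in $I_v$ avoids $v$, and that a vertex $x\in Q$ lies on no $Q$-path of another colour.

\subsection{The dense regime}

\begin{prop}\label{prop:dense}
If $p$ is bounded away from $0$, then \whp{} $\hgt(G)\le3$.
\end{prop}

\begin{proof}
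Let $Q$ be any set of $\delta$ neighbours of $r$, and let $\F$ consist of all $Q$-paths of length at most $1$. For $v\notin N[r]$ we have $I_v\subseteq A:=N(r)\setminus N(v)$, and the set of free neighbours is $U=N(v)\setminus N(r)$. By \eqref{eq:free} and Lemma~\ref{lem:complete}, we need a matching in $G$ between $I_v$ and $U$ of size $|I_v|-|J_v|=|U|-(\deg v-\delta)$. If there is none, there is an obstruction $(X,Y)$. Put $q=1-p$ and $a=npq$.

Suppose that $nq\ge\log^2n$. Very likely $A$ and $U$ have size $(1+o(1))a$, each vertex of one has at least $pa/2$ neighbours in the other, and any two subsets of $A$ and $U$ of size $pa/3$ are joined by an edge. The first two properties force $|X|,|Y|\ge pa/3$, contradicting the third.

Suppose that $nq<\log^2n$. Then \whp{} the cycles of length at most $4$ in the complement $\overline G$ are vertex-disjoint. Each $x\in X$ and $u\in Y$ give a cycle $rvxu$ in $\overline G$. So $|X|=|Y|=1$, whence $|I_v|=|U|=1$ and $\deg v=\delta$. In $\overline G$, this cycle contains the vertex $r$ of degree $2$ and the vertex $v$ of maximum degree. The expected number of $4$-cycles with a vertex of degree $2$ is $O((nq)^4e^{-nq/2})$, which is $o(1)$ if $nq\to0$ or $nq\to\infty$. If $nq=\Theta(1)$, then $\Delta(\overline G)\to\infty$ in probability, while a first moment bound shows that the largest degree on a $4$-cycle is bounded in probability. So \whp{} no such cycle exists.
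\end{proof}

\subsection{Links and fans}

For the rest of this section $p=o(1)$. We define a parameter $\gamma$ as follows.
\begin{itemize}
\item If $c>1$, fix $\eps\in(0,1)$ with $1+\eps<c$, and let $d(1-e^{-\gamma})=(1+\eps)\log(nd)$. Then $\gamma d=\Theta(\log n)$.
\item If $c=1$, take an integer $1\le k\le k_1-\sqrt{\log n}$, and let $\gamma=\lambda d/k$, where $\lambda$ is a large absolute constant. Note that $k=o(d)$.
\end{itemize}
Let $\ell$ be the least positive integer with $d^\ell\ge\gamma n$. Our aim is the following.

\begin{prop}\label{prop:upper}
If $c>1$, then \whp{} $\hgt(G)\le\ell+2$. If $c=1$, then it is likely, uniformly in $k$, that $\delta=k$ implies $\hgt(G)\le\ell+2$.
\end{prop}

Put $d'=np'=(\gamma n)^{1/\ell}$, and obtain $G'\sim G(n,p')$ by keeping each edge of $G$ independently with probability $p'/p$. If $\ell=1$, then $c=\infty$ and $d'=\Theta(\log n/p)$. If $\ell\ge2$, then $d^{\ell-1}<\gamma n$, so $d'>d^{1-1/\ell}$ and $d\le n^{1/2+o(1)}$. If $d\le\log^3n$, then $\ell=\Theta(\log n/\log\log n)$ and hence $d'=(1-o(1))d$. In all cases $d'/\log n\to c$ and $\ell\le\log n$. It is likely that $\Delta(G)\le3d$ and $\Delta(G')\le4d'$. All bad events below are tacitly intersected with this event.

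A \emph{link} is a path of length $\ell$ in $G'$. The expected number of links between two given vertices is at most $\gamma$. An \emph{$(x,Y)$-fan} is a set of links from $x$ to $Y$ that pairwise meet only in $x$.

\paragraph{\emph{Proof outline.}}
We first show that, for $c>1$, nearly every neighbour of $r$ has a fan of logarithmic size to $N(v)$ for every non-neighbour $v$. This is the only place where the exact value of $\gamma$ matters. We then build a coherent family greedily, shorter paths first. If $c=\infty$, Lemma~\ref{lem:ear} shows that it contains almost every link of each relevant fan, and Hall's theorem completes every vertex. If $c<\infty$, we stop the greedy process one level earlier and choose the last level at random.

\begin{lem}\label{lem:fan}
Let $c>1$. For each $\alpha>0$ there is $\eta>0$ with the following property. Fix vertices $r,v$ and disjoint sets $X,Y$ avoiding them, with $1\le|X|\le3d$ and $\alpha d\le|Y|\le3d$. With probability at least $1-n^{-\eta|X|}$, some $x\in X$ has an $(x,Y)$-fan of size $\eta\log n$ in $G'-r-v$.
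\end{lem}

\begin{proof}
Take a maximal family of internally disjoint $X$--$Y$ links in $G'-r-v$, with interiors avoiding $X\cup Y$ and with no two joining the same pair. If the conclusion fails, each $x$ is an end of fewer than $\eta\log n$ of them. By \eqref{eq:count}, the expected number of such families, maximal or not, is at most $n^{O(\eta\log(1/\eta))|X|}$.

Condition on the presence of one. Delete $r$, $v$, $Y$ and the interiors of its links from $G'$, and let $L$ be the set of vertices at distance $\ell-1$ from $X$. By Lemma~\ref{lem:growth}, or trivially if $\ell=1$, we have $|L|=\Omega(|X|d'^{\,\ell-1})$ with probability $1-e^{-\Omega(|X|d')}$. Each $w\in L$ is reached from some $x\in X$. Maximality forbids $G'$-edges from $w$ to the at least $|Y|/2$ vertices of $Y$ not yet joined to $x$. So the family is maximal with probability at most
\[
e^{-\Omega(|X|d')}+e^{-\Omega(\gamma|X||Y|)}=n^{-\Omega(|X|)},
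\]
where the constant does not depend on $\eta$. Now take $\eta$ small.
\end{proof}

\begin{lem}\label{lem:good}
Let $c>1$. There are constants $\eta,\zeta,K>0$ for which the following statements hold \whp{}. Here $t=\eta\log n$, a vertex $x$ is \emph{good} if it has an $(x,N(v))$-fan of size $t$ for every $v\notin N[x]$, and other vertices are \emph{bad}.
\begin{enumerate}[label=(\alph*)]
\item Every vertex has at most $K$ bad neighbours, and low vertices have none.
\item Every $r$ has a set $Q$ of $\delta$ good neighbours with the following property. If $\deg v\le\delta+\zeta d$, then each good $u\in N(v)\setminus N[r]$ has a $(u,Q)$-fan of size $\beta t/8$.
\item For any fixed $\alpha>0$: whenever $r,v$ are non-adjacent and $X\subseteq N(r)\setminus N(v)$ and $Y\subseteq N(v)$ have size at least $\alpha d$, some $x\in X$ has an $(x,Y)$-fan of size $\Omega_\alpha(\log n)$.
\end{enumerate}
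\end{lem}

\begin{proof}
(a) Let $\xi=\eps/100$ and let $\eta$ be small. Fix $r$ and an integer $j\ge1$, and condition on $N(r)$. Call $x$ \emph{weak} if its degree in $G'$ is below $(1-\xi)d'$. The probability that $r$ has $j$ weak neighbours is at most $(3d)^je^{-\Omega(jd')}=n^{-\Omega(j)}$. Say that $(x,v)$ \emph{fails} if $x\in N(r)$ is not weak, $v\notin N[x]$, and there is no $(x,N(v))$-fan of size $t$.

Consider pairs $(x_a,v_a)$, $a\in[j]$, on $2j$ distinct vertices other than $r$. Take a maximal family of internally disjoint paths in $G-r$, each formed by a link from some $x_a$ followed by an edge to $v_a$, with interiors avoiding these $2j$ vertices. If all the pairs fail, each has fewer than $t$ paths. By \eqref{eq:count}, the expected number of such families is at most $(e\gamma d/t)^{tj}\le n^{\xi j}$.

Condition on the presence of one, and let $R$ consist of its vertices, $r$, and all $x_a,v_a$. Since $|R|=O(\log^2n)$, very likely each $x_a$ has at most $\xi d'$ neighbours in $R$ in $G'$. If it is not weak, it has at least $(1-2\xi)d'$ outside $R$. Let $L_a$ be the set of ends of links that start at $x_a$ and otherwise avoid $R$. Lemma~\ref{lem:growth}, applied to these neighbours when $\ell\ge2$, shows that very likely
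\[
|L_a|\ge(1-3\xi)\,n(1-e^{-\gamma}).
\]
Maximality requires that $G$ has no edge from $v_a$ to $L_a$, and these pairs are still unexposed. Summing over all choices, $j$ disjoint failing pairs exist with probability at most
\begin{equation}\label{eq:fail}
(3dn)^j\,n^{\xi j}\,(nd)^{-(1-3\xi)(1+\eps)j}+n^{-\omega(1)}=n^{-\Omega(j)}.
\end{equation}
The case $j=1$ shows that \whp{} no low vertex has a bad neighbour.

Next consider $j$ failing pairs $(x_a,v)$ with a common $v$. If $c=\infty$, the same argument gives the bound \eqref{eq:fail}, because Lemma~\ref{lem:growth} with $S=\{x_1,\dots,x_j\}$ shows that very likely $|\bigcup_aL_a|\ge(1-3\xi)j\gamma n$. If $c<\infty$, condition also on $N(v)$, where we may restrict to $\deg v>\beta d/2+1$. Lemma~\ref{lem:fan} then gives the bound $n(3d)^jn^{-\Omega(j)}$.

So for a large constant $j$, \whp{} no $r$ has $j$ weak neighbours, $j$ disjoint failing pairs, or $j$ failing pairs with a common $v$. A vertex with more than $K=j+3j^2$ bad neighbours would then have $3j$ failing pairs with distinct first and distinct second entries. Each of these meets at most two others, so $j$ of them are disjoint, a contradiction.

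(b) By (a) and Lemma~\ref{lem:deg}(b), $r$ has at least $\delta$ good neighbours. Choose $\delta$ of them uniformly at random. For each good $u\notin N[r]$ fix a $(u,N(r))$-fan of size $t$. At least $t-K$ of its ends are good, and each of these lies in $Q$ with probability at least $\delta/3d$. So fewer than $\beta t/8$ lie in $Q$ with probability $n^{-\Omega(1)}$. If $c<\infty$ and $\zeta$ is small, Lemma~\ref{lem:deg}(c) permits a union bound over the relevant $u$. If $c=\infty$, then $Q$ omits only an $o(1)$ fraction of the good neighbours. The failure probability is then $n^{-\omega(1)}$, and we sum over all $u$.

(c) Condition on $N(r)$ and $N(v)$ and apply Lemma~\ref{lem:fan}. The total failure probability is at most $n^22^{6d}n^{-\Omega(d)}=o(1)$.
\end{proof}

Given a class of $Q$-paths that are induced in $G$, its \emph{greedy family} is built as follows. Start with the one-vertex paths, consider the other paths of the class in order of increasing length, and add each one whose addition keeps the family coherent.

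\subsection{The intermediate regime}

Here we prove Proposition~\ref{prop:upper} for $c=\infty$. For non-adjacent $r,v$ put $A=N(r)\cup N(v)$. An \emph{$A$-path} is a path in $G'-r-v$ of length between $1$ and $\ell$ with both ends in $A$. A vertex of $A$ is \emph{remote} if it is not an end of an $A$-path of length less than $\ell$. A link $P=x_0\dots x_\ell$ is \emph{clean} if
\begin{enumerate}[label=(C\arabic*)]
\item $rx_0\dots x_\ell v$ is an induced path of $G$;
\item for $0<s<\ell$, no path in $G'-r-v$ from $A$ to $x_s$ of length at most $\max\{s,\ell-s\}$ has its last edge outside $P$;
\item no other $A$-path joins $x_0$ and $x_\ell$.
\end{enumerate}
Up to reversing links, these notions are symmetric in $r$ and $v$.

\begin{claim}\label{cl:clean}
The following holds \whp{} for all non-adjacent $r,v$ and all $x\in N(r)\setminus N(v)$. In every $(x,N(v))$-fan, all but $o(\log n)$ links are clean and end at a remote vertex.
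\end{claim}

\begin{proof}
Condition on $N(r)$ and $N(v)$, which very likely share $o(d)$ vertices, and fix $\alpha>0$. At most two links of a fan contain $r$ or $v$. In $G'-r-v$, the expected number of links from $x$ to $N(v)$ that end in $N(r)$ or have an interior vertex in $A$ is $o(\gamma d)=o(\log n)$. So very likely no fan has $\alpha\log n$ of these. The expected number of fans formed by $\alpha\log n$ of the other links is at most $e^{3\gamma d}=n^{O(1)}$. It therefore suffices to condition on the presence of such a fan $H_0$, and to show that very likely one of its links is clean and ends at a remote vertex.

Its links have chords in $G$ independently, each with probability at most $\ell^2p=o(1)$. So very likely only $o(\log n)$ violate (C1). Apply Lemma~\ref{lem:ear} twice to $G'-r-v$. First use the source set $A$, with $i(x_s)=\max\{s,\ell-s\}$ for $0<s<\ell$ and $i(x_\ell)=\ell-1$ on each link. Then use the source set $\{x\}$, with $W$ the set of last vertices and $i(x_\ell)=\ell$. The two values of $\nu$ are $O(\log n\cdot\gamma d/d')$ and $O(\gamma\log n)$, both $o(\log n)$. So very likely some link $P$ satisfies (C1) and has no entrance of either kind.

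This link satisfies (C2). Suppose that a path $P'$ ending at $x_\ell$ violates (C3) or the remoteness of $x_\ell$. There is no entrance at $x_\ell$, so the last edge of $P'$ lies in $P$. The longest common final segment of $P$ and $P'$ then begins at an interior vertex $x_s$, and $P'$ reaches $x_s$ within $s$ steps by an edge outside $P$. This contradicts (C2).
\end{proof}

Take $Q$ from Lemma~\ref{lem:good}(b). Let $\F$ be the greedy family of the $Q$-paths in $G'$ that have length at most $\ell$ and are induced in $G$.

\begin{claim}\label{cl:greedy}
Let $P=x_0\dots x_\ell$ be clean. Then no other $A$-path meets its interior. Moreover, if $x_0\in I_v$ then $P\in\F$.
\end{claim}

\begin{proof}
Suppose that another $A$-path $P'$ meets the interior, and let $x_a\dots x_b$ be a maximal common subpath containing an interior vertex. It is not all of $P$. If $a=0$, then $P'$ leaves $x_b$ by an edge outside $P$ and reaches $A$ within $\ell-b$ steps. The case $b=\ell$ is symmetric. Otherwise $P'$ leaves the subpath at both ends, and on one side it reaches $A$ within $\ell/2$ steps. Each case contradicts (C2).

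Now let $x_0\in I_v$, and suppose that $x_0\dots x_j$ is the shortest initial segment missing from $\F$. Then some $P'\in\F$ of length at most $j$ ends at $x_j$ and contains another vertex of this segment. If $P'$ has colour $x_0$, it avoids $v$. The walk $P'x_{j+1}\dots x_\ell$ then contains a path that violates (C3).

Otherwise $P'$ first meets the segment at some $x_s$ with $0<s<j$, say after $a$ steps. If $a\le s$, consider the part of $P'$ that ends at $x_s$ and starts at the last preceding visit to $A$. It avoids $v$ and violates (C2). If $a>s$, follow $P$ to $x_s$, then $P'$ to $x_j$, then $P$ to $x_\ell$. This walk has length less than $\ell$ and never returns to $x_0$. Stopped at its first return to $A$, it avoids $v$, and so it contains an $A$-path shorter than $P$ that begins with $x_0x_1$. This contradicts the first assertion.
\end{proof}

Fix $v\notin N[r]$ and let $U$ be the set of its good free neighbours. Since $v$ has at least $\delta$ good neighbours, \eqref{eq:free} gives $|U|\ge|I_v|-|J_v|$. Let $B$ be the bipartite graph joining $x\in I_v$ to $u\in U$ when there is a clean link between them. By Claim~\ref{cl:greedy}, the links of a matching in $B$ belong to $\F$ and are pairwise disjoint. They also avoid the members ending at $v$, since deleting $v$ from such a member leaves an $A$-path or a single vertex of $Q\cap N(v)$. So $v$ is completable unless $B$ has an obstruction $(X,Y)$.

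The graph $B$ has minimum degree at least $t'=t/10$. Indeed, each $x\in I_v$ has an $(x,N(v))$-fan of size $t$. A remote last vertex of a clean link is free, and at most $K$ neighbours of $v$ are bad, so Claim~\ref{cl:clean} gives the bound for $x$. Similarly each $u\in U$ has a $(u,Q)$-fan of size $t/8$, because all degrees are at most $\delta+\zeta d$. A remote vertex of $Q$ on a clean link belongs to $I_v$, so Claim~\ref{cl:clean} with $r$ and $v$ exchanged gives the bound for $u$.

Suppose that $X$ or $Y$ has size $j\le\alpha d$, for a small constant $\alpha$. This set has fewer than $j$ neighbours in $B$, and distinct clean links are edge-disjoint. So $G'-r-v$ has $jt'$ edge-disjoint links with all ends in a set of $2j$ vertices of $A$. This has probability at most
\[
\binom{6d}{2j}\Bigl(\frac{2e\gamma j^2}{jt'}\Bigr)^{jt'}\le\Bigl[\Bigl(\frac{9d}j\Bigr)^2\bigl(O(j/d)\bigr)^{t'}\Bigr]^j\le n^{-3j}
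\]
if $\alpha$ is small enough. So \whp{} it happens for no $r,v,j$, and $|X|,|Y|>\alpha d$. But then Lemma~\ref{lem:good}(c) and Claim~\ref{cl:clean} give a clean link from $X$ to $Y$, a contradiction. Lemma~\ref{lem:complete} finishes the case $c=\infty$.

\subsection{The sparse regime}

Here we prove Proposition~\ref{prop:upper} for $c<\infty$. Now $d'=(1-o(1))d=\Theta(\log n)$ and $d^\ell=n^{1+o(1)}$. Put $m=\ell-1$. If $c>1$, let $Z=\emptyset$, let $k^*=3d$, and take $Q$ from Lemma~\ref{lem:good}(b).

If $c=1$, let $Z$ be the set of vertices of degree less than $d/10$ in $G'$, and let $k^*=k$. Given its neighbourhood, a vertex has $j$ neighbours in $Z$ with probability at most $(3d)^jn^{-j/3}$, for any fixed $j$. So it is likely that every vertex has at most three neighbours in $Z$ and low vertices have none. When $\delta=k$, we may thus take $Q$ to be any $k$ neighbours of $r$ outside $Z$.

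In both cases $|Q|=\delta\le k^*$ and $\gamma k^*=O(d)$. By Lemma~\ref{lem:deg}(d), we may assume that any two vertices have at most two common neighbours.

\paragraph{Safe paths.}
A $Q$-path $P$ is \emph{safe} if it has length at most $m$, and no path in $G-r$ of length at most $2\ell/3$ from $Q\cup V(P)$ to an interior vertex of $P$ has its last edge outside $P$. For safe paths, disjointness can be checked near the last vertex.

\begin{claim}\label{cl:safe}
Let $R$ and $R'$ be $Q$-paths ending at $v$, with different colours and different last edges. Suppose that they consist of safe paths $P$ and $P'$ followed by paths $\tau$ and $\tau'$ of length at most $2$, and that $\tau$ and $\tau'$ meet only in $v$. Then $R$ and $R'$ meet only in $v$.
\end{claim}

\begin{proof}
Let $w$ be the last vertex of $P$, which is the first vertex of $\tau$. Suppose that $\tau'$ contains a vertex of $P$ other than $v$, and let $y$ be the last one. It is interior to $P$. Follow $\tau$ from $w$ to $v$, and then $\tau'$ back to $y$. This path has length at most $4$. Its last edge can lie in $P$ only if $w=v$ and it is the last edge of both $R$ and $R'$. This contradicts safety. So $\tau'$ meets $R$ only in $v$, and symmetrically $\tau$ meets $R'$ only in $v$.

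Any further common vertex is therefore interior to $P$. Now $R'$ followed by the reverse of $\tau$ is a path from $Q$ to $w$ of length at most $\ell+3$, whose last edge is not in $P$. Consider its part from $Q$ to the first interior vertex of $P$ on it, and its part from $w$ back to the last one. Both end with an edge outside $P$, and one has length at most $(\ell+3)/2$. This again contradicts safety.
\end{proof}

Take the greedy family of the safe $Q$-paths in $G'-Z$ that are induced in $G$. Then add all one-edge $Q$-paths of $G-Z$. The result $\F_0$ is coherent and all its members are safe.

A link $x\dots wu$ with $x\in Q$ is \emph{$M$-useful} if, in $\F_0$, the vertex $w$ has colour $x$ and has at most $M$ colours in total, and no member ends with the vertices $w,u$ in this order. A \emph{bundle} for $v\notin N[r]$ is a set of internally disjoint links from a set $X\subseteq Q$ to a set $Y\subseteq N(v)$, where $|X||Y|\le k^*$.

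\begin{claim}\label{cl:useful}
For each $\alpha>0$ there is a constant $M$ such that the following is likely. For all non-adjacent $r,v$ and all $Q\subseteq N(r)\setminus Z$ with $|Q|\le k^*$, every bundle has fewer than $\alpha\log n$ links that are not $M$-useful.
\end{claim}

\begin{proof}
Condition on $N(r)$ and $N(v)$. There are at most $2^{9d}=n^{O(1)}$ choices of $Q,X,Y$. As in Claim~\ref{cl:clean}, very likely only $o(\log n)$ links of any bundle have an interior vertex in $N[r]\cup N[v]$. The expected number of bundles formed by $\frac\alpha2\log n$ of the other links is at most $e^{\gamma k^*}=n^{O(1)}$. Condition on the presence of one. It suffices to show that one of its links is $M$-useful with probability at least $1-n^{-C}$, where $C$ is any given constant and $M$ is large.

Let $H_0$ consist of these links and all edges of $G$ at $v$. If $c=1$, the interior vertices have fewer than $d/10$ neighbours in $G'-V(H_0)-r$ independently, each with probability at most $n^{-1/3}$. So very likely only $o(\log n)$ of them lie in $Z$. Writing each link as $x_0\dots x_\ell$, we apply Lemma~\ref{lem:ear} three times.
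\begin{enumerate}[label=(\roman*)]
\item In $G-r$, use the source set $Q\cup V(H_0)$ and $i(x_s)=2\ell/3$ for $1\le s\le m$. Here $\nu=o(1)$.
\item In $(G'-r)\cup H_0$, use the source set $Q$ and $i(x_s)=\min\{s,m-1\}$ for $1\le s\le m$. Here $\nu=O(\log n\cdot k^*\gamma/d^2)=O(1)$.
\item In $(G'-r)\cup H_0$, use the source set $Q$ and only the vertices $x_m$, with $i(x_m)=m$. Here $\nu=O(\log n\cdot k^*\gamma/d)=O(\log n)$.
\end{enumerate}
With the required probability, there are $o(\log n)$ entrances of the first two kinds and $O(\log n)$ of the third. So for large $M$ some link $P$ avoids $Z$, has no entrance of kind (i) or (ii), and has at most $M-2$ of kind (iii). We show that $P$ is $M$-useful. Put $w=x_m$ and $u=x_\ell$.

The members of $\F_0$ ending at $w$ have distinct last edges. Each such edge lies in $P$ or gives an entrance of kind (i) or (iii). So $w$ has at most $M$ colours.

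If a member ended with $w,u$, its longest common final segment with $P$ would begin at some $x_s$ with $1\le s\le m$. It would reach $x_s$ within $s-1$ steps by an edge outside $P$, giving an entrance of kind (ii).

Finally, suppose that $w$ does not have colour $x_0$. Let $P_j=x_0\dots x_j$ be the shortest initial segment missing from the greedy family, so $j\le m$. As there is no entrance of kind (i), $P_j$ is safe and induced. Thus it was rejected because of a member $P'$ of length at most $j$ ending at $x_j$. By Claim~\ref{cl:safe}, $P'$ and $P_j$ have the same last edge or the same colour. If they have the same last edge, their longest common final segment begins at some $x_s$ with $1\le s<j$. If not, then $P'$ has colour $x_0$ and so avoids $w$. In this case let $x_sx_{s-1}\dots x_j$ be the longest final segment of $P'$ that runs backwards along $P$, where $j\le s<m$. In both cases $P'$ reaches $x_s$ within $s\le m-1$ steps by an edge outside $P$. This is an entrance of kind (ii), a contradiction.
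\end{proof}

The next claim replaces Lemma~\ref{lem:good} at the connectivity threshold.

\begin{claim}\label{cl:bundle}
If $c=1$, the following is likely. For every vertex $v$, every $x\notin Z\cup N[v]$ and every $Y\subseteq N(v)\setminus Z$ with $k/3\le|Y|\le k$, there are $\frac1{100}\log n$ internally disjoint links from $x$ to $Y$.
\end{claim}

\begin{proof}
Condition on $N(v)$ and fix $x$ and $Y$. Take a maximal family of internally disjoint $x$--$Y$ links in $G'-v$ with interiors avoiding $Y$. By \eqref{eq:count}, the expected number of such families of size below $\frac1{100}\log n$ is $n^{O(\log\lambda)}$. Condition on the presence of one, and let $R$ consist of its vertices and $Y\cup\{x,v\}$. Very likely each vertex of $Y\cup\{x\}$ has at most $d/20$ neighbours in $R$ in $G'$. If it is not in $Z$, it therefore has at least $d/20$ outside $R$.

Apply Lemma~\ref{lem:growth} in $G'-R$ to $d/20$ neighbours of $x$, with $i=\ell-2$. Here $\sigma=(1+o(1))\lambda/(20k)$, so very likely the last layer $L$ has size at least $n(1-e^{-\lambda/(40k)})$. Maximality forbids $G'$-edges from $Y$ to $L$. Given their sizes, the $G'$-neighbourhoods outside $R$ of the vertices of $Y$ are independent uniformly random sets. They all miss $L$ with probability at most
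\[
\exp\Bigl(-\frac{\lambda}{40k}\cdot\frac d{20}\cdot\frac k3\Bigr)=e^{-\lambda d/2400}.
\]
For large $\lambda$ this outweighs the factor $n^22^{3d}n^{O(\log\lambda)}$ in the union bound.
\end{proof}

\paragraph{Choosing the last level.}
We record one more very likely property for $c>1$: each $v\notin N[r]$ has $o(\log n)$ colours in $\F_0$. This follows from Lemma~\ref{lem:ear} in $G'-r$, with $H_0$ the single vertex $v$, source set $N(r)$ and $i(v)=m$, for which $\nu=O(1)$. The one-edge members contribute at most two further colours.

From now on $G$, $G'$, $r$ and $Q$ are fixed and have all the properties established above. Let $\rho\in(0,1)$ be a small constant. Consider each ordered pair $(w,u)$ of adjacent vertices such that $u\notin Z\cup N[r]$, $w$ has a colour in $\F_0$, and no member of $\F_0$ ends with $w,u$. Independently for each such pair, with probability $\rho$, the vertex $w$ \emph{offers} to $u$ one of its colours, chosen uniformly. For each offered colour that $u$ lacks, take the least $w$ offering it, and add the member of that colour ending at $w$, extended to $u$. Call the resulting family $\F$.

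The new paths are induced. Indeed, $u$ is not adjacent to their first vertex, since it lacked that colour, and it is not adjacent to an interior vertex of their safe part. By Claim~\ref{cl:safe}, $\F$ is coherent. If $x\dots wu$ is $M$-useful and $u\notin Z\cup N[r]$, then $w$ offers $x$ to $u$ with probability at least $\rho/M$. In that event $u$ has colour $x$ in $\F$.

Fix $v\notin N[r]$, and define $I_v$ and free neighbours with respect to $\F$. Discard a neighbour $u$ of $v$ if $u\in Z$, if $c>1$ and $u$ is bad, or if $uv$ lies on a cycle of length at most $4$. This discards $O(1)$ neighbours, and none if $v$ is low. Let $U$ be the set of remaining free neighbours. By \eqref{eq:free} and Lemma~\ref{lem:deg}(b), $|U|\ge|I_v|-|J_v|$.

Let $B$ be the bipartite graph joining $x\in Q\setminus N(v)$ to $u\in U$ when $u$ has colour $x$ in $\F$. A matching of size $|I_v|-|J_v|$ between $I_v$ and $U$ makes $v$ completable. Indeed, the paths in the resulting collection have distinct colours and distinct last edges, and each is a safe path followed by at most two edges. These final parts meet only in $v$, since we discarded the short cycles. So Claim~\ref{cl:safe} applies.

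The existence of this matching depends only on the offers to $N[v]$. By the Local Lemma, with $D=O(d^2)$, and Lemma~\ref{lem:complete}, it remains to prove that the matching is likely to exist. We first expose the offers to $v$. They determine $I_v$ and $U$, and the offers to $U$ are independent of them.

\paragraph{The case $c>1$.}
It is likely that $v$ receives at most $6\rho d$ offers. Then $Q\setminus I_v$ and $N(v)\setminus U$ have size at most $7\rho d\le\beta t/32$, by the choice of $\rho$. By Lemma~\ref{lem:good} and Claim~\ref{cl:useful}, there is a constant $M$ such that each $x\in I_v$ has an $(x,U)$-fan of $\beta t/16$ links that are $M$-useful. If $\deg v\le\delta+\zeta d$, each $u\in U$ likewise has a $(u,I_v)$-fan of $\beta t/16$ links that are $M$-useful when read from $I_v$.

The links of a fan use distinct pairs $(w,u)$. So by Chernoff bounds it is likely that all these vertices have degree at least $\alpha d$ in $B[I_v,U]$, for some constant $0<\alpha\le\zeta/2$. If $\deg v>\delta+\zeta d$, then $|U|-|I_v|\ge\alpha d$ by \eqref{eq:free}. In either case, an obstruction $(X,Y)$ in $B[I_v,U]$ must have $|X|,|Y|\ge\alpha d$.

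Fix sets $X,Y$ of at least this size. By Lemma~\ref{lem:good}(c), applied with $\alpha/2$, and Claim~\ref{cl:useful}, at least half of the vertices $x\in X$ have an $(x,Y)$-fan of $\Omega(d)$ links that are $M'$-useful, for a constant $M'$. A pair $(w,u)$ ends at most $M'$ of these links. So there are $\Omega(d^2)$ independent offers, each creating an $X$--$Y$ edge of $B$ with probability at least $\rho/M'$. The probability that some such $(X,Y)$ has no edge is at most $2^{6d}e^{-\Omega(d^2)}$, as required.

\paragraph{The case $c=1$.}
Put $I=Q\setminus N(v)$, so $|I|\ge k-2$. If $v\notin Z$ then $|U|\ge d/10-k-O(1)\ge k$, and if $v\in Z$ then $I_v=I$. Shrink $U$ to size $k$ if it is larger. In both cases it suffices to find a matching covering the smaller part of $B[I,U]$.

An obstruction $(X,Y)$ has $\max\{|X|,|Y|\}\ge\max\{1,(k-1)/2\}\ge k/3$. Fix nonempty sets $X\subseteq I$ and $Y\subseteq U$ with this property. Claim~\ref{cl:bundle}, applied at $v$ or at $r$, gives a bundle of $\frac1{100}\log n$ links between the larger set and one vertex of the other. By Claim~\ref{cl:useful}, half of them are $M$-useful for a constant $M$, and they use distinct pairs $(w,u)$. So $B$ has no $X$--$Y$ edge with probability $n^{-\Omega(1)}$. There are at most $4^k=n^{o(1)}$ choices of $(X,Y)$. None of the constants depends on $k$, and the proof of Proposition~\ref{prop:upper} is complete.\qed

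\section{Lower bounds: Proof of Theorems~\ref{thm:main} and~\ref{thm:threshold}}

It remains to compare $\ell$ with distances in $G$.

\begin{lem}\label{lem:far1}
Let $c<\infty$ and fix $\xi\in(0,1)$. Let $z$ be a vertex, let $S\ne\emptyset$ be a fixed set avoiding it, and let $i\ge1$ satisfy $d(1-e^{-|S|d^i/n})\le(1-\xi)\log n$. It is likely that $n^{\Omega(1)}$ vertices have distance at least $i+2$ from $S$ in $G-z$.
\end{lem}

\begin{proof}
The hypothesis gives $|S|d^i/n=O(1)$. By Lemma~\ref{lem:growth}, it is likely that the layers before $L_i$ contain $o(n)$ vertices and that $p|L_i|\le(1-\xi/2)\log n$. Then $\Omega(n)$ vertices lie outside $L_0\cup\dots\cup L_i$. Each of them independently has no neighbour in $L_i$ with probability at least $n^{-1+\xi/3}$.
\end{proof}

\begin{lem}\label{lem:far2}
Let $c=\infty$ and fix $\xi\in(0,1/2)$. Let $X$ be a fixed set with $1\le|X|\le n/2$, and let $D\ge2$ satisfy $\mu:=d^D/n\le(1-\xi)\log(n|X|)$. It is likely that some $x\in X$ and $v\notin X$ have distance more than $D$ in $G$. The same holds in $G-z$ for a fixed $z\notin X$.
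\end{lem}

\begin{proof}
The deletion of $z$ affects none of the estimates. Set aside a set $W$ of $n^{1-\xi/2}$ vertices outside $X$ and expose $G-W$. Let $B_x$ be the ball of radius $D-1$ about $x$ in this graph. By Lemmas~\ref{lem:deg} and~\ref{lem:growth}, very likely its degrees are at most $3d$, $|B_x|=(1+o(1))d^{D-1}$, and $|B_x\cup B_{x'}|=(2+o(1))d^{D-1}$ for all distinct $x,x'\in X$. Fix such an outcome. A vertex of $W$ has no neighbour in $B_x$ with probability $e^{-\mu}n^{o(1)}$, and none in $B_x\cup B_{x'}$ with probability $e^{-2\mu}n^{o(1)}$.

Take $X'\subseteq X$ of size $\min\{|X|,\lceil n^{-1/2}e^\mu\rceil\}$. Then $|X'|e^{-\mu}\ge n^{-1+\xi}$, and either $|X'|=1$ or $|X'|e^{-\mu}\le2n^{-1/2}$. Call $v\in W$ a \emph{candidate} if it has at most $3d$ neighbours outside $W$, and none in $B_x$ for some $x\in X'$. By the Bonferroni inequality this has probability at least $n^{-1+\xi-o(1)}$. These events are independent, so very likely the number of candidates is at least half of its expectation.

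Condition on the edges from a candidate $v$ to the outside of $W$, and fix a corresponding $x$. Every $x$--$v$ path of length at most $D$ has an interior vertex in $W$. Count these paths by growing them from both ends towards that vertex. Each step has at most $3d+1$ exposed edges available, and unexposed pairs of total probability at most $d$. As $D=o(\log n)$, the expected number of paths is at most
\[
D^2(5d)^{D-2}|W|p^2\le D^25^D\mu|W|/n\le n^{-\xi/2+o(1)}.
\]
By Markov's inequality, it is likely that some candidate has no such path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statement is trivial for a complete graph, and every other graph has diameter at least $2$. So by Proposition~\ref{prop:dense} we may assume $p=o(1)$. By Proposition~\ref{prop:upper}, it suffices to show that $\diam(G)\ge\ell+1$, and we may assume $\ell\ge2$. Recall that then $d^{\ell-1}<\gamma n$ and $d\le n^{1/2+o(1)}$.

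If $c=\infty$, take $\eps=0.1$. Then $d^\ell/n<\gamma d\le(1.65+o(1))\log n$, and Lemma~\ref{lem:far2} applies with $|X|=n/2$, $D=\ell$ and $\xi=0.1$.

If $1<c<\infty$, every low vertex $z$ satisfies $\deg z\cdot d^{\ell-2}/n\le(\beta+o(1))\gamma$. Since $\beta<1$ and $c(1-e^{-\gamma})\to1+\eps$, for small $\eps$ the limit of $c(1-e^{-\beta\gamma})$ is less than $1$. So, conditionally on $N(z)\neq\emptyset$, Lemma~\ref{lem:far1} applies with $S=N(z)$ and $i=\ell-2$. It gives a vertex at distance at least $\ell+1$ from $z$. By Lemma~\ref{lem:deg}(b), this holds \whp{} for a vertex of minimum degree.

If $c=1$, a vertex $z$ of degree $k$ is low and $kd^{\ell-2}/n<\lambda$, so Lemma~\ref{lem:far1} applies in the same way. Thus the probability that $\delta=k$ and the conclusion fails is $n^{-\Omega(1)}$, uniformly in $k$. We sum over $1\le k\le k_1-\sqrt{\log n}$. If $\delta=0$, then $G$ is disconnected.
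\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Here $c>1$, and we may decrease $\eps$ so that $1+\eps<c$. Part (a) follows from Proposition~\ref{prop:dense} unless $p=o(1)$. In that case the hypothesis gives $\gamma\le d^{h-2}/n$, so $\ell\le h-2$ and Proposition~\ref{prop:upper} applies.

In (b), the inequality $\Phi\ge d(1-e^{-p})$ forces $p=o(1)$. Fix $z$ and condition on $N(z)$, of size between $\beta d/2$ and $3d$. It is likely that some $x\in N(z)$ and $v\notin N[z]$ have distance at least $h$ in $G-z$. For $c<\infty$, this is Lemma~\ref{lem:far1} with $S=\{x\}$ and $i=h-2$. For $c=\infty$, we have $d^{h-1}/n=(1+o(1))\Phi$, and it is Lemma~\ref{lem:far2} with $X=N(z)$ and $D=h-1$. By Lemma~\ref{lem:deg}, \whp{} such $x$ and $v$ exist for a vertex $z$ of degree $\delta$. Among any $\delta$ internally disjoint $z$--$v$ paths, one begins with $zx$, and it has length more than $h$.
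\end{proof}

\section{Concluding Remarks}

We have shown that the optimal height of a full set of ISTs in a connected random graph is \whp{} either $\diam(G)$ or $\diam(G)+1$. We do not determine it exactly when $d=(1+o(1))\log n$, or inside the windows $\Phi=(1+o(1))\log(nd)$. We expect that there too, \whp{}, $\hgt(G)$ equals the least $h$ for which every two non-adjacent vertices are joined by $\delta(G)$ internally disjoint paths of length at most $h$. A proof would have to protect individual links between pairs that have very few of them, whereas our argument discards $o(\log n)$ links from each fan.

It would also be interesting to know whether random regular graphs of fixed degree have a full set of ISTs of height $(1+o(1))\diam(G)$. Our union bounds rely on fans of logarithmic size and do not apply to such graphs.

\end{document}
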